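\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Hele-Shaw-Cahn-Hilliard system:\\ critical well-posedness, and regularity from continuity at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hele-Shaw-Cahn-Hilliard system on $\T^d$ with arbitrary viscosity contrast. The well-posedness theorem of Wang and Zhang in $H^s$, $s>\frac d2+1$, is extended to all $s\ge\frac d2$ and to scaling-critical Besov spaces, globally in time for $d=2$ and locally for $d=3$. In three dimensions we prove that a solution can blow up at time $T^*$ only if the order parameter $c(T^*)$ is discontinuous. Nothing is assumed about the solution at earlier times. More precisely, $c$ must carry an oscillation of a fixed size on at least one fifth of the dyadic scales. It follows that critical norms diverge at least logarithmically, for instance $\|c(t)\|_{H^{3/2}}^2\gtrsim|\log(T^*-t)|$. We also construct global weak solutions which at every positive time are either smooth or discontinuous. The main tool is a relative form of a monotonicity property of the Dirichlet quotient.
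\end{abstract}

\section{Introduction}

When two immiscible fluids move in a Hele-Shaw cell or a porous medium, their interface may pinch off or reconnect. Sharp interface models stop at such events. Phase field models replace the interface by a thin layer across which an order parameter $c$ varies smoothly, and are designed to continue through them. For fluids of equal density, the model of Lee, Lowengrub and Goodman \cite{LLG} reads
\begin{equation}\label{HSCH}
\left\{\begin{array}{l}
12\eta(c)u=-\na P+\frac1{\mathbf M}\big(f_0'(c)-\mathbf C\Delta c\big)\na c,\qquad \na\cdot u=0,\\[1mm]
c_t+u\cdot\na c=\frac1{\mathbf{Pe}}\Delta\big(f_0'(c)-\mathbf C\Delta c\big),\qquad c(0)=c_0 .
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $P$ is a modified pressure, and $\mathbf M,\mathbf C,\mathbf{Pe}$ are positive constants. We work on $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d=2,3$, and assume as in \cite{WZ} that
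\[
f_0(c)=(c^2-1)^2,\qquad \eta\in C^\infty(\mathbb R),\qquad 0<\lambda\le\eta\le\Lambda<\infty .
\]

Wang and Zhang \cite{WZ} proved that \eqref{HSCH} is well-posed in $H^s$ for $s>\frac d2+1$, globally if $d=2$ and locally if $d=3$. They also showed that blow-up at a finite time $T^*$ forces
\begin{equation}\label{WZcrit}
\int_0^{T^*}\|\na c\|_{L^\infty}^4\,dt=\infty,\qquad \int_0^{T^*}\|c\|_{C^\alpha}^{8/\alpha}\,dt=\infty\quad(0<\alpha<1).
\end{equation}
Wang and Wu \cite{WW} obtained eventual regularity in 3D, and global classical solutions near local energy minimizers or for small P\'eclet number. Lowengrub, Titi and Zhao \cite{LTZ} treated $H^2$ data with constant viscosity. Global weak solutions are constructed in \cite{FW,DGL}, and Giorgini \cite{G} proved that in 2D they are unique for $H^1$ data, with variable viscosity. For the logarithmic potential see \cite{GGW,G}. Recently Grasselli, Ouyang and Wu \cite{GOW} obtained global strong solutions in 3D after adding a Forchheimer drag; they record that the question is open for Darcy's law itself.

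The leading part of \eqref{HSCH} is invariant under $c(t,x)\mapsto c(\rho^4t,\rho x)$. Thus $H^{d/2}$, $L^\infty$ and $L^{4/\alpha}_tC^\alpha$ are critical spaces. Our first aim is to bring the Cauchy theory down to this level. We prove well-posedness in $H^s$ for all $s\ge\frac d2$, and in the closure of $C^\infty$ in $B^{d/p}_{p,\infty}$ for every $p\in(d,\infty)$. This covers all H\"older continuous data, whether or not their energy is finite. For unbounded data we assume that $\eta'$ is bounded.

Our main result, Theorem \ref{main}, concerns blow-up in 3D. It implies that
\begin{center}
\emph{a solution smooth on $(0,T)$ extends smoothly past $T$\\ if and only if the function $c(T,\cdot)$ is continuous.}
\end{center}
It also lowers the exponent $8/\alpha$ in \eqref{WZcrit} to the critical $4/\alpha$, and gives logarithmic lower bounds for critical norms at all times near $T^*$. For comparison, in the Navier-Stokes equations the critical $L^3$ norm is unbounded at a singularity \cite{ESS}, with a triple logarithmic rate along a sequence of times \cite{Tao}, and with a logarithmic rate under a Type I hypothesis \cite{BP}. Those proofs use Carleman inequalities. Ours uses only $L^2$ identities and needs no Type I hypothesis. Quotients and indefinite quadratic forms like the ones below are classical in backward uniqueness and in the theory of inertial manifolds \cite{BT,FS,MS}. To our knowledge they have not been applied to the regularity of \eqref{HSCH}.

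We do not decide whether blow-up actually occurs in 3D. In particular, we do not exclude a bounded self-similar collapse that ends in a discontinuity.

Section 2 contains an $L^p$ estimate for Darcy's law, and Section 3 the local theory. Section 4 gives the energy estimates and global existence in 2D. The 3D criterion is proved in Section 5 and applied to weak solutions in Section 6. Linear estimates and a smoothing lemma are collected in the Appendix.

Throughout, we replace $t$ by $\mathbf Ct/\mathbf{Pe}$ and $u$ by $\mathbf{Pe}\,u/\mathbf C$, and absorb $f_0(c)$ in the pressure. The system becomes
\begin{equation}\label{sys}
c_t+u\cdot\na c+\Delta^2c=\Delta f(c),\qquad \nu(c)u+\na\pi=-\Delta c\,\na c,\qquad\na\cdot u=0,
\end{equation}
where $f=f_0'/\mathbf C$ and $\nu=12\mathbf M\eta/\mathbf{Pe}$. We have $\nu_0\le\nu\le\nu_1$, with $\nu_0=12\mathbf M\lambda/\mathbf{Pe}$ and $\nu_1=12\mathbf M\Lambda/\mathbf{Pe}$. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$.

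\section{The estimate of the pressure}

For $d<p<\infty$ put
\[
[\varphi]_R=\sup_{0<|h|\le R}|h|^{-d/p}\|\varphi(\cdot+h)-\varphi\|_p,\qquad
X_p=\{\varphi\in L^p:\ [\varphi]_R\to0\text{ as }R\to0\},
\]
with norm $\|\varphi\|_p+[\varphi]_\infty$. This is the closure of $C^\infty$ in $B^{d/p}_{p,\infty}$. It contains $H^{d/2}$, $W^{1,d}$, and $C^\alpha$ for $\alpha>d/p$; see \cite{Tr} for the Besov embeddings used in this paper.

If $\nu_0\le a\le\nu_1$ and $F\in L^2$, the Lax-Milgram lemma gives a unique divergence-free $u=\cU_aF\in L^2$ with $au+\na\pi=F$. It satisfies
\begin{equation}\label{darcy}
\nu_0\|u\|^2\le(F,u),\qquad \cU_aF-\cU_{\tilde a}\tilde F=\cU_a\big(F-\tilde F-(a-\tilde a)\,\cU_{\tilde a}\tilde F\big).
\end{equation}
The next bound for $u$, or equivalently for $\na\pi$, is a form of the elliptic theory with VMO coefficients. We use the commutator method of Iwaniec and Sbordone \cite{IS}.

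\begin{proposition}\label{press}
There is $\delta_0=\delta_0(d,p,\nu_0)>0$ such that, if $a\in C^1$, $\nu_0\le a\le\nu_1$, and $[a]_R\le\delta_0$ for some $R\le1$, then
\[
\|\cU_aF\|_p\le C\|F\|_p,\qquad C=C(d,p,\nu_0,\nu_1,R).
\]
\end{proposition}

\begin{proof}
Since $a\in C^1$, classical elliptic theory gives $u=\cU_aF\in L^p$, and only the constant is in question. Let $\PP$ be the Leray projection. From $\PP u=u$ and $\PP(au)=\PP F$ we get
\[
au=\PP F+[a,\PP]u .
\]
Write $a=a_1+a_2$, where $a_2$ is a mollification of $a$ at scale $R$. Then $\|\na a_2\|_\infty\le C\nu_1/R$ and $\|a_1\|_p\le R^{d/p}[a]_R$, so $[a_1]_\infty\le2[a]_R$. For a ball $B$ of radius $r$,
\[
\frac1{|B|^2}\int_B\!\int_B|a_1(x)-a_1(y)|^p\,dx\,dy\le Cr^{-2d}\int_{|h|\le2r}\|a_1(\cdot+h)-a_1\|_p^p\,dh\le C[a_1]_\infty^p .
\]
Hence $\|a_1\|_{BMO}\le C\delta_0$. The Coifman-Rochberg-Weiss inequality $\|[b,\PP]\|_{L^p\to L^p}\le C\|b\|_{BMO}$ \cite{CRW} gives $\|[a_1,\PP]u\|_p\le\frac{\nu_0}4\|u\|_p$ for small $\delta_0$.

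The kernel of $[a_2,\PP]$ is bounded by $C|x-y|^{1-d}$. Splitting this majorant into a part with small $L^1$ norm and a bounded part, we get $\|[a_2,\PP]u\|_p\le\frac{\nu_0}4\|u\|_p+C\|u\|$. Since $\nu_0\|u\|\le\|F\|$, the result follows.
\end{proof}

\section{Local well-posedness}

The velocity is determined by $c$, so \eqref{sys} can be written as
\[
c_t+\Delta^2c=\cN(c):=-u\cdot\na c+\Delta f(c),\qquad u=\cU_{\nu(c)}(-\Delta c\,\na c).
\]
By \eqref{darcy} and Proposition \ref{press}, $\cN:W^{2,p}\to L^p$ is Lipschitz on bounded sets for $p>d$.

\begin{theorem}\label{lwp}
Let $d<p<\infty$ and $c_0\in X_p$, and suppose that $\eta'$ is bounded. Then \eqref{sys} has a unique maximal solution
\[
c\in C([0,T^*);X_p)\cap C^\infty((0,T^*)\times\T^d),
\]
and it depends continuously on $c_0$. If $T^*<\infty$, then $\|c(t)\|_{H^2}\to\infty$ as $t\to T^*$. If $c_0\in H^s$ with $s\ge\frac d2$, then
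\[
c\in C([0,T];H^s)\cap L^2(0,T;H^{s+2})\qquad\text{for all }T<T^* .
\]
For bounded $c_0$, in particular for $s>\frac d2$, the hypothesis on $\eta'$ is not needed. Uniqueness is then understood among solutions bounded near $t=0$, and continuous dependence among uniformly bounded data.
\end{theorem}

\begin{proof}
We use Kato's method \cite{K}. Put $\gamma=\frac d{4p}\in(0,\frac14)$ and, for $T\le1$,
\begin{gather*}
\cD F(t)=\int_0^te^{-(t-\tau)\Delta^2}F(\tau)\,d\tau,\qquad \|F\|_{Y_T}=\sup_{0<t\le T}t^{1-\gamma}\|F(t)\|_p,\\
\|\varphi\|_{Z_T}=\sup_{0<t\le T}\sum_{i=1,2}t^{\frac i4-\gamma}\|\na^ie^{-t\Delta^2}\varphi\|_p .
\end{gather*}

\textbf{Step 1.} Construction of a solution.

For $F\in C((0,T];L^p)$ with $\|F\|_{Y_T}\le\kappa\le1$, let $c_F=e^{-t\Delta^2}c_0+\cD F$. By Lemma \ref{linp},
\[
[\nu(c_F(t))]_R\le C\|\nu'\|_\infty([c_0]_R+\kappa).
\]
Fix $R$ and $\kappa_0$ so that the right side is at most $\delta_0/2$ for $\kappa\le\kappa_0$. This fixes the constant of Proposition \ref{press}. The constants below may depend on it and on $\|c_0\|_p$, but not on $\kappa$ or $T$.

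Suppose $\|c_0\|_{Z_T}\le\kappa$. By Lemma \ref{linp} and the inequality $\|\na c\|_\infty\le C\|\na c\|_p^{1-d/p}\|\na^2c\|_p^{d/p}$, the function $c=c_F$ satisfies
\begin{equation}\label{kato}
\|\na^ic\|_p\le C\kappa t^{\gamma-\frac i4}\ \ (i=1,2),\qquad\|\na c\|_\infty\le C\kappa t^{-\frac14},\qquad\|c\|_\infty\le Ct^{-\gamma}.
\end{equation}
Therefore $\|u\|_p\le C\kappa^2t^{\gamma-\frac34}$ and $\|\Delta f(c)\|_p\le C\kappa t^{-\gamma-\frac12}$, so that
\begin{equation}\label{self}
\|\cN(c_F)\|_{Y_T}\le C(\kappa^2+T^{\frac12-2\gamma})\,\kappa .
\end{equation}
For a second function $\tilde F$, the difference $c_F-c_{\tilde F}=\cD(F-\tilde F)$ obeys the first two bounds in \eqref{kato} with $\|F-\tilde F\|_{Y_T}$ in place of $\kappa$. Its $L^\infty$ norm is at most $C\|F-\tilde F\|_{Y_T}$. By \eqref{darcy} we have $\|u-\tilde u\|_p\le C\kappa t^{\gamma-\frac34}\|F-\tilde F\|_{Y_T}$, and then
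\[
\|\cN(c_F)-\cN(c_{\tilde F})\|_{Y_T}\le C(\kappa^2+T^{\frac12-2\gamma})\|F-\tilde F\|_{Y_T}.
\]
Choose $\kappa$ and then $T$ so that $C(\kappa^2+T^{\frac12-2\gamma})\le\frac12$ and $\|c_0\|_{Z_T}\le\kappa/2$. Then $F\mapsto\cN(c_F)$ is a contraction of the ball of radius $\kappa$, and its fixed point $F$ gives a solution $c=c_F$. The same $R,\kappa,T$ work in a neighborhood of $c_0$. Hence the existence time is uniform on compact subsets of $X_p$.

If $c_0\in L^\infty$, then $\|c_F\|_\infty\le C(\|c_0\|_\infty+1)$ on the whole ball. We may then modify $\nu$ outside a bounded interval to make $\nu'$ bounded.

\textbf{Step 2.} Regularity in space and time.

The solution is smooth for $t>0$ by Lemma \ref{smooth}(a). Repeating Step 1 with smaller $\kappa$ and $T$ gives the restriction of the same fixed point. Hence $\|F\|_{Y_\tau}\to0$ as $\tau\to0$, and $c\in C([0,T];X_p)$ by Lemma \ref{linp}.

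\textbf{Step 3.} Continuous dependence, uniqueness and continuation.

Let $c_0^m\to c_0$ in $X_p$, with fixed points $F^m$, and put $c_F^m=e^{-t\Delta^2}c_0^m+\cD F$. By contraction,
\[
\|F^m-F\|_{Y_T}\le2\|\cN(c_F^m)-\cN(c_F)\|_{Y_T}.
\]
Given $\kappa'\le\kappa$, there is $\tau>0$ such that $\|F\|_{Y_\tau}$, $\|c_0\|_{Z_\tau}$ and, for large $m$, $\|c_0^m\|_{Z_\tau}$ are at most $\kappa'$. By \eqref{self}, both $\cN(c_F^m)$ and $\cN(c_F)$ have $Y_\tau$ norm at most $\kappa'$. On $[\tau,T]$ we have $c_F^m\to c_F$ uniformly in $W^{2,p}$. Thus $F^m\to F$ in $Y_T$, and the solutions converge in $C([0,T];X_p)$.

If a solution is smooth up to its initial time, then $\|\cN(c)\|_{Y_\tau}\to0$ as $\tau\to0$. It therefore coincides with the fixed point for a short time, and smooth solutions are unique. For a general solution $\tilde c$ in the stated class we use an argument of Brezis \cite{B}. The translate $\tilde c(\tau+\cdot)$ equals the solution of Step 1 with datum $\tilde c(\tau)$, on an interval independent of small $\tau>0$. Letting $\tau\to0$ and using continuous dependence gives $\tilde c=c$ near $t=0$, and hence for all times.

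Bounded subsets of $H^2$ are bounded in $L^\infty$ and relatively compact in $X_p$. They have a uniform existence time, which proves the assertion about $T^*$.

\textbf{Step 4.} Sobolev data.

Only small times need attention. Let $\frac d2\le s<2$, $\theta=\frac{2-s}4$, and $\|F\|_{(\theta)}=\|t^\theta F\|_{L^2(0,T;L^2)}$. By \eqref{darcy} and $\|\na c\|_4^2\le C\|c\|_\infty\|\Delta c\|$,
\begin{equation}\label{NL2}
\|\cN(c)\|\le C\big(1+\|c\|_\infty^2+\|\na c\|_\infty^2\big)\|\Delta c\| .
\end{equation}
Together with \eqref{kato} and Lemma \ref{lin2}, this gives
\[
\|\cN(c_F)\|_{(\theta)}\le C(\kappa^2+T^{\frac12-2\gamma})\big(\|c_0\|_{H^s}+\|F\|_{(\theta)}\big).
\]
After decreasing $\kappa$ and $T$, the Picard iterates starting from $F=0$ are bounded in this norm. So is their limit, and Lemma \ref{lin2} gives the claim.

Let $2\le s\le3$. The case $s=\frac74$ applies, and interpolation in \eqref{NL2} gives $\|\cN(c)\|\le C(1+\|c\|_{H^{15/4}})^{7/8}\in L^2(0,T)$. Hence $c\in C([0,T];H^2)\cap L^2(0,T;H^4)$. Lemma \ref{smooth}(b) gives $\cN(c)\in L^2(0,T;H^1)$, and the claim follows from the linear theory.

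For $s>3$, \cite[Theorem 3.1]{WZ} provides a local solution in $C([0,T];H^s)\cap L^2(0,T;H^{s+2})$. It is smooth for $t>0$ by Lemma \ref{smooth}, so it equals $c$.
\end{proof}

\section{Energy estimates and global existence in 2D}

\begin{theorem}\label{2d}
If $d=2$, every solution of Theorem \ref{lwp} is global. If $d=3$ and $T^*<\infty$, then for $t$ near $T^*$
\begin{equation}\label{leray}
1+\|\Delta c(t)\|^2\ge C^{-1}(T^*-t)^{-1/4}.
\end{equation}
\end{theorem}

\begin{proof}
Restarting at a positive time, we may assume that $c_0$ is smooth. We follow the energy argument of \cite[Section 4]{WZ}. For later use, we derive the estimates for any smooth pair $(c,u)$ with
\begin{equation}\label{H}
c_t+u\cdot\na c+\Delta^2c=\Delta f(c),\qquad\na\cdot u=0,\qquad\nu_0\|u\|^2\le-(u\cdot\na c,\Delta c).
\end{equation}
Solutions of \eqref{sys} satisfy \eqref{H} by \eqref{darcy}. Put
\[
\mu=f(c)-\Delta c,\qquad E=\int\Big(\tfrac12|\na c|^2+\tfrac1{\mathbf C}f_0(c)\Big)dx,\qquad z=1+\|\Delta c\|^2 .
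\]
Testing with $\mu$ gives $E'+\|\na\mu\|^2+\nu_0\|u\|^2\le0$. Thus $\|c\|_{H^1}\le C$. Here and below the constants depend only on an upper bound for $E(0)$, on $\nu_0$ and on $\mathbf C$. Agmon's inequality gives $\|c\|_\infty^2\le Cz^{1/2}$, and hence
\begin{equation}\label{fc}
\|\na f(c)\|^2\le Cz,\qquad\|\Delta f(c)\|^2\le Cz^2 .
\end{equation}
Since $\|\na\Delta c\|^2\le2\|\na\mu\|^2+Cz$ and $z\le1+C\|\na\Delta c\|$, we obtain
\begin{equation}\label{diss}
\int_I\big(\|\na\Delta c\|^2+z+\|u\|^2\big)dt\le C\qquad\text{whenever }|I|\le1 .
\end{equation}
Next, \eqref{H} gives $\nu_0\|u\|\le\|\na c\|_\infty\|\Delta c\|$. Testing with $\Delta^2c$,
\begin{equation}\label{H2}
z'+\|\Delta^2c\|^2\le2\|u\cdot\na c\|^2+Cz^2\le C\big(\|\na c\|_\infty^4+z\big)z .
\end{equation}
If $d=2$, then $\|\na c\|_\infty^4\le C\|\na c\|^2\|\na\Delta c\|^2$. By \eqref{diss} and Gronwall's lemma, $z$ is bounded on finite intervals, so $T^*=\infty$.

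If $d=3$, then $\|\na c\|_\infty^4\le C\|\Delta c\|^3\|\Delta^2c\|$, and so
\begin{equation}\label{ode}
z'+\tfrac12\|\Delta^2c\|^2\le C_1z^5 .
\end{equation}
Integrating $(z^{-4})'\ge-4C_1$ up to $T^*$, where $z\to\infty$, gives \eqref{leray}.
\end{proof}

\section{A single-time blow-up criterion in 3D}

To see the mechanism, take $f=0$ and $c$ of mean zero, and put $m_i=\|\na^ic\|^2$. Then \eqref{H} gives
\[
m_0'=-2m_2,\qquad m_1'\le-2m_3 .
\]
Since $m_1m_2\le m_0m_3$, the Dirichlet quotient $m_1/m_0$ is nonincreasing, however large the solution is. This global quantity does not detect a small singular region. We shall apply the same idea to $c-\ell$, where $\ell$ is a linear solution that matches the low frequencies of $c$ at one time. The errors then involve only $\na\ell$ and its derivatives.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|k|\le2$ and to $0$ for $|k|\ge4$. Let $S_j=\chi(2^{-j}D)$ and
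\[
\omega_j(\varphi)=2^{-j}\|\na S_j\varphi\|_\infty .
\]
This is a scale-invariant measure of the oscillation of $\varphi$ at length $2^{-j}$.

Suppose $T^*<\infty$. By Section 4, near $T^*$ the function $c$ is bounded in $H^1$, and $c_t=\Delta\mu-\na\cdot(uc)$ belongs to $L^2_tH^{-2}$. Hence $c(t)$ converges in $L^2$ to a function $c(T^*)\in H^1$, and each $\omega_j(c(t))$ is continuous up to $T^*$.

\begin{theorem}\label{main}
There is an absolute constant $\ep_0>0$ with the following property. Let $d=3$, let $c$ be a solution given by Theorem \ref{lwp} with $T^*<\infty$, and put $\ep=\ep_0\sqrt{\nu_0}$. Let $\cJ$ be the set of integers $j\ge1$ such that $2^{-4j}<T^*$ and
\[
\omega_j(c(t))\ge\ep\qquad\text{for all }t\in[T^*-2^{-4j},T^*].
\]
Then there is a constant $C$, depending on the solution, such that
\[
\#\big(\cJ\cap[1,N]\big)\ge\frac N5-C\qquad\text{for all }N\ge1 .
\]
\end{theorem}

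The threshold $\ep$ is independent of the data, of the Cahn number and of the upper bound for the viscosity.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, the following hold.

{\rm(i)} The distance in $BMO$ from $c(T^*)$ to $C^\infty(\T^3)$ is at least an absolute multiple of $\sqrt{\nu_0}$. In particular $c(T^*)\notin VMO$, and $c(T^*)$ has no continuous representative.

{\rm(ii)} For $1\le q<\infty$ and all $t$ near $T^*$,
\[
\|c(t)\|_{B^0_{\infty,q}}^q\ge C^{-1}|\log(T^*-t)| .
\]
The same lower bound holds for $\|c(t)\|_{H^{3/2}}^2$ and for $\|c(t)\|_{W^{1,3}}^3$.

{\rm(iii)} For $0<\alpha<1$ and all $t$ near $T^*$,
\[
\int_{T^*/2}^t\|c\|_{C^\alpha}^{4/\alpha}\,d\tau\ge C^{-1}|\log(T^*-t)|,\qquad\int_{T^*/2}^t\|\na c\|_\infty^4\,d\tau\ge C^{-1}|\log(T^*-t)| .
\]
\end{corollary}

The heart of the proof is the following lemma. Let $P_{>a}$ be the sharp Fourier projection onto $|k|>a$. Normalize the Fourier coefficients so that $\|\varphi\|^2=\sum_k|\widehat\varphi(k)|^2$, and set
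\[
H_r(\varphi)=\sum_k\min(1,r|k|)^4\,|\widehat\varphi(k)|^2 .
\]

\begin{lemma}\label{key}
There is an absolute constant $C_0$, and for each $L\ge3$ there are constants $\ep_L,C_L>0$ depending only on $L$, such that the following holds on a three-dimensional torus of any period. Let $c,u,g$ be smooth for $-L\le t<0$, with $c\in L^\infty_tL^2$, $u\in L^2_tL^2$ and
\[
c_t+u\cdot\na c+\Delta^2c=\Delta g,\qquad\na\cdot u=0,\qquad\nu_0\|u\|^2\le-(u\cdot\na c,\Delta c).
\]
Put
\[
\Phi=\int_{-L}^0\|\Delta c\|^2dt+\sup_{-L\le t<0}H_1(c(t)),\qquad G=\int_{-L}^0\|\na g\|^2dt .
\]
If $\|\na S_0c(t_1)\|_\infty\le\ep_L\sqrt{\nu_0}$ for some $t_1\in[-1,0)$, then
\[
\sup_{-1\le t<0}\|P_{>4}c(t)\|^2+\int_{-1}^0\|\Delta P_{>4}c\|^2dt\le C_0e^{-2L}\Phi+C_LG .
\]
\end{lemma}

\begin{proof}
Dividing $c$ and $g$ by $\sqrt{\nu_0}$, we may take $\nu_0=1$. We may also assume that $\Phi$ and $G$ are finite. In this proof $C$ is absolute and $C_L$ depends only on $L$.

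Choose a smooth $\chi_1$ with $0\le\chi_1\le1$, equal to $1$ for $|k|^2\le1-e^{-2L}$ and to $0$ for $|k|\ge1$. Let $\chi_2=\chi$. For $t\in[-L,0]$ and $i=1,2$ define
\[
\ell_i(t)=e^{-(t-t_1)\Delta^2}\chi_i(D)c(t_1),\qquad w_i=c-\ell_i .
\]
The fields $\na\ell_1$, $\na\Delta\ell_1$ and $\na\ell_2$ are obtained from $\na S_0c(t_1)$ by smooth compactly supported multipliers. The $L^1(\mathbb R^3)$ norms of their kernels are at most $C_L$. Therefore, whatever the period,
\[
\sigma:=\sup_{-L\le t\le0}\big(\|\na\ell_1\|_\infty+\|\na\Delta\ell_1\|_\infty+\|\na\ell_2\|_\infty\big)\le C_L\ep_L .
\]
We shall make $\sigma\le1$ as small as needed by the choice of $\ep_L$. The definition of $\Phi$ gives
\begin{equation}\label{triv}
\|w_1(t_1)\|^2\le4\Phi,\qquad\|\Delta\ell_1(t)\|^2\le e^{2L}\Phi .
\end{equation}

\textbf{Step 1.} An $L^2$ estimate in both time directions.

For $(w,\ell)=(w_i,\ell_i)$ we have $w_t+u\cdot\na w+\Delta^2w=-u\cdot\na\ell+\Delta g$. Testing with $w$,
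\[
\Big|\frac d{dt}\|w\|^2+2\|\Delta w\|^2\Big|\le\|\Delta w\|^2+2\|w\|^2+\sigma^2\|u\|^2+\|\na g\|^2 .
\]
Since $P_{>4}\ell=0$, we also have $\|\Delta w\|^2\le256\|w\|^2+\|\Delta P_{>4}c\|^2$. Apply Gronwall's lemma forward from $t_1$ and, using the last bound, backward from $t_1$. For $-L\le a\le-1$ we obtain
\begin{multline}\label{L2}
\sup_{a\le t<0}\|w\|^2+\int_{t_1}^0\|\Delta w\|^2dt\\
\le Ce^{C|a|}\Big(\|w(t_1)\|^2+\int_a^{t_1}\|\Delta P_{>4}c\|^2dt+\sigma^2\int_a^0\|u\|^2dt+G\Big).
\end{multline}

\textbf{Step 2.} The quadratic form.

In this step and the next, $w=w_1$ and $\ell=\ell_1$. Put
\[
\xi=-\Delta w-w,\qquad Q=(\xi,w)=\sum_k(|k|^2-1)|\widehat w(k)|^2 .
\]
Then $\frac12Q'=(w_t,\xi)=-(\Delta^2w,\xi)-(u\cdot\na c,\xi)-(\na g,\na\xi)$. The identity
\[
|k|^4(|k|^2-1)=(|k|^2-1)+(1+|k|^2)(|k|^2-1)^2
\]
shows that $(\Delta^2w,\xi)=Q+\|\xi\|^2+\|\na\xi\|^2$.

For the transport term write $\xi=-\Delta c-c+h$, where $h=\Delta\ell+\ell$. Because $u$ is divergence-free, $(u\cdot\na c,c)=(u\cdot\na\ell,\ell)=0$. Hence
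\begin{align*}
(u\cdot\na c,\xi)&=-(u\cdot\na c,\Delta c)-(u\cdot\na h,w)+(u\cdot\na\ell,\Delta\ell)\\
&\ge\|u\|^2-\sigma\|u\|\big(\|w\|+\|\Delta\ell\|\big).
\end{align*}
Young's inequality now gives
\begin{equation}\label{cone}
Q'+2Q+\|\xi\|^2+\|\na\xi\|^2+\|u\|^2\le2\sigma^2\big(\|w\|^2+\|\Delta\ell\|^2\big)+\|\na g\|^2 .
\end{equation}
No smallness of $w$ has been used.

Choose $t_0\in[-L,-L+1]$ with $\|\Delta c(t_0)\|^2\le\Phi$. Only the frequencies $|k|>1$ contribute positively to $Q$, and there $\widehat w=\widehat c$. So $Q(t_0)\le\Phi$. Set
\[
W=\sup_{t_0\le t<0}\|w\|^2,\qquad U=\int_{t_0}^0\|u\|^2dt;
\]
both are finite by hypothesis. Multiply \eqref{cone} by $e^{2t}$, integrate, and use \eqref{triv}. For $t_0\le s<0$,
\begin{equation}\label{coneint}
e^{2s}Q(s)+\int_{t_0}^se^{2t}\big(\|\xi\|^2+\|\na\xi\|^2+\|u\|^2\big)dt\le e^{2-2L}\Phi+C_L\sigma^2(W+\Phi)+G .
\end{equation}
Since $Q(s)\ge-W$, letting $s\to0$ gives $U\le C_L(W+\Phi+G)$. On the other hand, \eqref{L2} with $a=t_0$ and \eqref{triv} give $W\le C_L(\Phi+\sigma^2U+G)$. For small $\sigma$ we conclude that
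\begin{equation}\label{WU}
W+U\le C_L(\Phi+G).
\end{equation}

\textbf{Step 3.} High frequencies up to time $t_1$.

The function $w(t_1)$ has no frequencies with $|k|^2<1-e^{-2L}$. By \eqref{triv},
\[
Q(t_1)\ge3\|P_{>2}c(t_1)\|^2-e^{-2L}\|w(t_1)\|^2\ge3\|P_{>2}c(t_1)\|^2-4e^{-2L}\Phi .
\]
Also $\|\xi\|^2+\|\na\xi\|^2\ge\|\Delta P_{>2}c\|^2$. Take $s=t_1$ in \eqref{coneint} and use \eqref{WU}. Since $t_0\le-1\le t_1$,
\begin{equation}\label{back}
\|P_{>2}c(t_1)\|^2+\int_{-1}^{t_1}\|\Delta P_{>2}c\|^2dt\le(Ce^{-2L}+C_L\sigma^2)\Phi+C_LG .
\end{equation}

\textbf{Step 4.} The whole interval $[-1,0)$.

We have $\|w_2(t_1)\|\le\|P_{>2}c(t_1)\|$ and $P_{>4}w_2=P_{>4}c$. Apply \eqref{L2} to $w_2$ with $a=-1$, and use \eqref{WU} and \eqref{back}. The quantity to be estimated is then at most $(Ce^{-2L}+C_L\sigma^2)\Phi+C_LG$. It remains to choose $\ep_L$ so that $C_L\sigma^2\le e^{-2L}$.
\end{proof}

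Now fix an integer $n\ge1$ so large that, with $L=2^{4n}$,
\begin{equation}\label{n}
513\cdot2^{-76n}+C_0e^{-2L}\le2^{-75n-1},
\end{equation}
and put $\ep_0=\ep_L$ and $\ep=\ep_0\sqrt{\nu_0}$. We iterate the lemma in the manner of Campanato.

\begin{proposition}\label{count}
Let $(c,u)$ be a smooth solution of \eqref{H} on $[0,T)\times\T^3$. Call $j\ge1$ \emph{good} if $2^{-4j}<T$ and $\omega_j(c(t))<\ep$ for some $t\in[T-2^{-4j},T)$. Let $\Gamma(N)$ be the number of good $j\le N$. If $2^{-4N}<T$, then
\[
\int_{T-2^{-4N}}^T\big(1+\|\Delta c\|^2\big)dt\le C\,2^{-\frac{15}4\Gamma(N)} .
\]
The constant depends only on $T$, $\nu_0$, $\mathbf C$ and an upper bound for $E(0)$.
\end{proposition}

\begin{proof}
For $r^4\le\min(T,1)$ define
\[
\Psi(r)=\int_{T-r^4}^Tz\,dt+\sup_{T-r^4\le t<T}H_r(c(t)).
\]
This function is nondecreasing, at least $r^4$, and bounded by \eqref{diss}. We claim that there is $j_0$, with the same dependence as $C$, such that
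\begin{equation}\label{decay}
\Psi(2^{-j-19n})\le2^{-75n}\,\Psi(2^{-j+n})\qquad\text{for every good }j\ge j_0 .
\end{equation}

Take $j_0$ with $2^{4(n-j_0)}\le\min(T,1)$. Put $\rho=2^{-j}$ and
\[
\tilde c(t,x)=c(T+\rho^4t,\rho x),\qquad\tilde u(t,x)=\rho^3u(T+\rho^4t,\rho x),\qquad g=\rho^2f(\tilde c).
\]
These functions satisfy the hypotheses of Lemma \ref{key} on the torus of period $2\pi/\rho$. A change of variables and \eqref{fc} give
\[
\rho^3\Phi\le\Psi(2^n\rho),\qquad\rho^3G=\rho^2\int_{T-L\rho^4}^T\|\na f(c)\|^2dt\le C\rho^2\Psi(2^n\rho).
\]
Let $r=2^{-19n}$. Splitting the frequencies at $|k|=4$,
\[
\|\Delta\tilde c\|^2\le256H_1(\tilde c)+\|\Delta P_{>4}\tilde c\|^2,\qquad H_r(\tilde c)\le256r^4H_1(\tilde c)+\|P_{>4}\tilde c\|^2 .
\]
Hence the lemma yields
\begin{align*}
\Psi(r\rho)&=(r\rho)^4+\rho^3\Big(\int_{-r^4}^0\|\Delta\tilde c\|^2dt+\sup_{-r^4\le t<0}H_r(\tilde c)\Big)\\
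&\le\big(513r^4+C_0e^{-2L}+C\rho^2\big)\Psi(2^n\rho).
\end{align*}
By \eqref{n}, this proves \eqref{decay} once $j_0$ is large enough.

There are at least $\Gamma(N)-j_0-19n$ good integers in $[j_0,N-19n]$. Some residue class modulo $20n$ contains at least a fraction $\frac1{20n}$ of them. For $j$ in this class, the intervals $[2^{-j-19n},2^{-j+n}]$ have disjoint interiors. Use \eqref{decay} across each of them, and the monotonicity of $\Psi$ in between. Since $\frac{75}{20}=\frac{15}4$, we get $\Psi(2^{-N})\le C2^{-\frac{15}4\Gamma(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restarting at time $T^*/2$ changes $\cJ$ by a finite set, so we may assume that $c_0$ is smooth. By \eqref{leray} and Proposition \ref{count} with $T=T^*$, for large $N$,
\[
C^{-1}2^{-3N}\le\int_{T^*-2^{-4N}}^{T^*}z\,dt\le C2^{-\frac{15}4\Gamma(N)} .
\]
Thus $\Gamma(N)\le\frac45N+C$. Every $j$ with $2^{-4j}<T^*$ which is not good belongs to $\cJ$, because $\omega_j(c(t))$ is continuous at $T^*$.
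\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The kernel of $\na S_0$ is a Schwartz function of mean zero, so $\omega_j(\varphi)\le C\|\varphi\|_{BMO}$. For smooth $\varphi$ we have $\omega_j(\varphi)\to0$. Since $\cJ$ is infinite, $\|c(T^*)-\varphi\|_{BMO}\ge\ep/C$.

(ii) With the usual Littlewood-Paley blocks $\Delta_i$, Bernstein's inequality gives
\begin{equation}\label{bern}
\omega_j(\varphi)\le C\sum_{i\le j+3}2^{i-j}\|\Delta_i\varphi\|_\infty .
\end{equation}
Hence $\sum_j\omega_j(\varphi)^q\le C\|\varphi\|_{B^0_{\infty,q}}^q$. At time $t$ we have $\omega_j(c(t))\ge\ep$ for all $j\in\cJ$ with $2^{-4j}\ge T^*-t$. There are at least $\frac1{20}|\log_2(T^*-t)|-C$ such $j$. Finally, $H^{3/2}\subset B^0_{\infty,2}$ and $W^{1,3}\subset B^0_{\infty,3}$.

(iii) By \eqref{bern}, $\omega_j(\varphi)\le C2^{-j\alpha}\|\varphi\|_{C^\alpha}$, and clearly $\omega_j(\varphi)\le C2^{-j}\|\na\varphi\|_\infty$. For $j\in\cJ$, both integrands are therefore at least $C^{-1}2^{4j}$ on $[T^*-2^{-4j},T^*-2^{-4j-4}]$. Sum over those of these intervals which lie in $[T^*/2,t]$.
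\end{proof}

\section{Global weak solutions in 3D}

Proposition \ref{count} uses only \eqref{H}, and involves finitely many scales. It therefore passes to the limit in a suitable approximation.

\begin{theorem}\label{weak}
For every $c_0\in H^1(\T^3)$, system \eqref{sys} has a global distributional solution with
\[
c\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);H^3),\qquad u\in L^2(0,\infty;L^2),
\]
such that, for every $T>0$, either $c$ is smooth in a neighborhood of $\{T\}\times\T^3$, or
\begin{equation}\label{alt}
\liminf_{N\to\infty}\frac1N\,\#\{1\le j\le N:\ \omega_j(c(T))\ge\ep\}\ge\frac15 .
\end{equation}
In particular, at each positive time $c$ is either $C^\infty$ or outside $VMO$.
\end{theorem}

\begin{proof}
For $\beta>0$ let $J=e^{\beta\Delta}$, and consider
\[
c_t+v\cdot\na c+\Delta^2c=\Delta f(c),\qquad v=Ju,\qquad u=\cU_{\nu(c)}\big(-J(\Delta c\,\na c)\big),\qquad c(0)=Jc_0 .
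\]
Since $J$ is a contraction on Lebesgue and H\"older spaces, Steps 1--3 of Theorem \ref{lwp} apply unchanged. They give a smooth local solution which continues while $z$ is bounded. Moreover
\[
-(v\cdot\na c,\Delta c)=\int\nu(c)|u|^2dx\ge\nu_0\|u\|^2\ge\nu_0\|v\|^2 .
\]
So $(c,v)$ satisfies \eqref{H}, and the energy inequality also controls $u$. From $\Delta c\,\na c=\na\cdot(\na c\otimes\na c)-\frac12\na|\na c|^2$ we get $\|v\|_\infty\le C_\beta\|\na c\|^2$. The first inequality in \eqref{H2}, together with \eqref{diss}, now shows that the solution is global. Denote it by $(c^\beta,u^\beta,v^\beta)$.

On finite time intervals, $c^\beta$ is bounded in $L^\infty_tH^1\cap L^2_tH^3$ and $c^\beta_t$ in $L^2_tH^{-2}$. By the Aubin-Lions lemma, along a sequence $\beta\to0$ we have $c^\beta\to c$ in $C_tL^2\cap L^2_tH^2$ and almost everywhere. We may also assume that $u^\beta$ and $v^\beta$ converge weakly in $L^2_tL^2$, necessarily to the same limit $u$. These convergences suffice to pass to the limit in each term, so $(c,u)$ solves \eqref{sys}.

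Suppose that \eqref{alt} fails at $T$. For any $M$ there are then arbitrarily large $N$ such that $\omega_j(c(T))<\ep$ for at least $\frac45N+M$ integers $j\le N$ with $2^{-4j}<T$. For small $\beta$, the same integers are good for $c^\beta$. Put $r=2^{-N}$. By Proposition \ref{count}, there is $t_\beta\in[T-r^4,T-\frac12r^4]$ with
\[
z^\beta(t_\beta)\le C2^{-15M/4}r^{-1},
\]
where $C$ is independent of $M$, $N$ and $\beta$. Take $M$ so large that $z^\beta(t_\beta)^{-4}\ge(1+8C_1)r^4$. Then \eqref{ode} gives $z^\beta\le r^{-1}$ on $I=(T-\frac12r^4,T+r^4)$, and a uniform bound for $c^\beta$ in $L^2(I;H^4)$. Thus $c\in L^\infty(I;H^2)\cap L^2(I;H^4)$, and $c$ is smooth on $I\times\T^3$ by Lemma \ref{smooth}(b). The last assertion follows as in Corollary \ref{cor}(i).
\end{proof}

\section{Appendix}

We keep the notation of Section 3, with $0<t\le T\le1$. The kernel of $e^{-t\Delta^2}$ is the periodization of $K_t(x)=t^{-d/4}K(t^{-1/4}x)$, where $K$ is a Schwartz function.

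\begin{lemma}\label{linp}
The semigroup $e^{-t\Delta^2}$ is strongly continuous on $X_p$. For $\varphi\in X_p$ we have $\|\varphi\|_{Z_T}\to0$ as $T\to0$, and
\[
\|\varphi\|_{Z_T}\le C\|\varphi\|_{X_p},\qquad[e^{-t\Delta^2}\varphi]_R\le C[\varphi]_R,\qquad\|e^{-t\Delta^2}\varphi\|_\infty\le Ct^{-\gamma}\|\varphi\|_p .
\]
Moreover,
\[
\sum_{i=0}^2t^{\frac i4-\gamma}\|\na^i\cD F(t)\|_p+\|\cD F(t)\|_\infty+\|\cD F(t)\|_{X_p}\le C\|F\|_{Y_t}.
\]
\end{lemma}

\begin{proof}
For $i\ge1$ we have
\[
\na^ie^{-t\Delta^2}\varphi=\int_{\mathbb R^d}\na^iK_t(h)\big(\varphi(\cdot-h)-\varphi\big)dh,
\]
which gives the bound in $Z_T$. The next two bounds are Young's inequality. The limit statements follow from the density of $C^\infty$.

For $\cD F$, use
\[
\int_0^t(t-\tau)^{-i/4}\tau^{\gamma-1}d\tau=Ct^{\gamma-i/4},\qquad\int_0^t(t-\tau)^{-\gamma}\tau^{\gamma-1}d\tau=C .
\]
The cases $i=0,1$ bound $\|\cD F(t,\cdot+h)-\cD F(t)\|_p$ by $C\min(t^\gamma,|h|t^{\gamma-1/4})\|F\|_{Y_t}$, which is at most $C|h|^{4\gamma}\|F\|_{Y_t}$.
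\end{proof}

\begin{lemma}\label{lin2}
Let $0\le\theta<\frac12$, $s=2-4\theta$, $\varphi\in H^s$ and $\|F\|_{(\theta)}<\infty$. Then $v=e^{-t\Delta^2}\varphi+\cD F$ belongs to $C([0,T];H^s)\cap L^2(0,T;H^{s+2})$. If $\theta>0$, then also
\[
\|t^{-1/2}\Delta v\|_{(\theta)}\le C_\theta\big(\|\varphi\|_{H^s}+\|F\|_{(\theta)}\big).
\]
\end{lemma}

\begin{proof}
For $e^{-t\Delta^2}\varphi$, both claims follow from Plancherel's identity. For a mode of $\cD F$ with $a=|k|^4\ge1$, split the time integral at $\tau=1/a$. The Cauchy-Schwarz and Young inequalities give
\[
a^{\frac12-\theta}\|\widehat{\cD F}(k)\|_{L^\infty_t}+a^{1-\theta}\|\widehat{\cD F}(k)\|_{L^2_t}\le C\|t^\theta\widehat F(k)\|_{L^2_t}.
\]
Square summation gives the first claim, the zero mode being trivial. Next, with $b(t)=t^\theta\|F(t)\|$,
\[
t^{\theta-\frac12}\|\Delta\cD F(t)\|\le C\int_0^1(1-y)^{-\frac12}y^{-\theta}b(yt)\,dy .
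\]
Apply Minkowski's inequality, using $\|b(y\,\cdot)\|_{L^2(0,T)}\le y^{-1/2}\|b\|_{L^2(0,T)}$ and $\theta<\frac12$.
\end{proof}

The case $\theta=0$ also shows, for any real $s$, that $\varphi\in H^s$ and $F\in L^2_tH^{s-2}$ give $v\in C_tH^s\cap L^2_tH^{s+2}$.

\begin{lemma}\label{smooth}
Let $c$ solve \eqref{sys} in distributions on a bounded open time interval $I$.

{\rm(a)} If $c\in L^\infty_{\rm loc}(I;W^{2,p})$ for some $p\in(d,\infty)$, then $c$ is smooth on $I\times\T^d$.

{\rm(b)} If $c\in L^\infty(I;H^2)\cap L^2(I;H^4)$, then $\cN(c)\in L^2(I;H^1)$ and $c$ is smooth on $I\times\T^d$.
\end{lemma}

\begin{proof}
(a) We have $\cN(c)\in L^\infty_{\rm loc}L^p$. Since $(t-\tau)^{-3/4}$ is integrable, Duhamel's formula gains three derivatives. Thus $c\in L^\infty_{\rm loc}W^{3,p}\subset L^\infty_{\rm loc}C^{2,\alpha}$ with $\alpha=1-d/p$.

If $c\in L^\infty_{\rm loc}C^{m+2,\alpha}$, the Schauder estimates for
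\[
\na\cdot\big(\nu(c)^{-1}(\na\pi+\Delta c\,\na c)\big)=0
\]
give $u,\cN(c)\in L^\infty_{\rm loc}C^{m,\alpha}$, and then $c\in L^\infty_{\rm loc}C^{m+3,\alpha}$. By induction $c$ is smooth in space. Regularity in time follows by differentiating the equations.

(b) Interpolation gives
\[
\na c\in L^8_tL^\infty,\qquad\na^2c\in L^8_tL^3,\qquad\na^3c\in L^4_tL^2,
\]
and hence $u\in L^8_tL^2$. The curl of Darcy's law is
\[
\nu(c)\operatorname{curl}u=-\na\Delta c\times\na c-\nu'(c)\na c\times u .
\]
Since $u$ is divergence-free, $u\in L^{8/3}_tH^1$. Therefore
\[
\|\na(u\cdot\na c)\|\le C\|u\|_{H^1}\big(\|\na c\|_\infty+\|\na^2c\|_3\big)\in L^2(I).
\]
Also $\Delta f(c)\in L^4_tH^1$, because $c$ is bounded. So $\cN(c)\in L^2_tH^1$. The linear theory gives $c\in L^\infty_{\rm loc}H^3\subset L^\infty_{\rm loc}W^{2,4}$, and (a) applies.
\end{proof}

\end{document}
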